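\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\Lie}{\mathbb{L}}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qa}{\mathsf{a}}
\newcommand{\qb}{\mathsf{b}}
\newcommand{\qc}{\mathsf{c}}
\newcommand{\qm}{\mathsf{m}}
\newcommand{\qt}{\mathsf{t}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\title{Sharp radii of convergence for a mixed problem in a domain with moderately close holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

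\begin{document}
\maketitle

\noindent
{\bf Abstract:} We consider the Laplace equation in a domain of $\R^n$ with a cluster of Lipschitz holes, with Neumann data on the holes and Dirichlet data on the outer boundary. For two smooth holes, Dalla Riva and Musolino represented the solution by analytic functions of the distance between the holes and of the ratio of size to distance, on an unspecified neighborhood of the limiting values. We find how far the corresponding power series converge. For two holes of arbitrary shape in any dimension, we compute the exact radius of convergence in each of the two parameters. For any number of holes, we compute the exact domain of convergence of the double series when $n=2$ and the shapes are arbitrary, and when $n\geq3$ and the holes are balls.

\section{Introduction}\label{introd}

The effect of small cavities on a conducting body is usually computed by expanding the solution in powers of their size. If the cavities are also close to one another, then the ratio of size to distance enters as a second parameter. In several problems of this kind the expansions are known to converge when the parameters are small enough. To use such a series for a given body, however, one has to know what `small enough' means. This paper deals with that question for a mixed problem for the Laplace operator.

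We begin with the geometry. We fix integers $n\geq2$ and $N\geq2$, distinct points $p^1,\dots,p^N$ of $\R^n$, and sets $\Omega^o,\Omega_1,\dots,\Omega_N$ such that
\begin{equation}\label{dom}
\begin{split}
&\text{$\Omega^o,\Omega_1,\dots,\Omega_N$ are bounded connected open Lipschitz subsets of $\R^n$ containing $0$,}\\
&\text{and the complement of each $K_j\equiv\cl\Omega_j$ is connected.}
\end{split}
\end{equation}
For a pair $\varrho=(\varrho_1,\varrho_2)$ we write
\[
\epsilon\equiv\varrho_1\varrho_2\,,\qquad z_j(t)\equiv\varrho_1(p^j+\varrho_2t)\,.
\]
Suppose that $\varrho_1,\varrho_2>0$ and that the holes $z_j(K_j)$ are disjoint subsets of $\Omega^o$. Thus $\varrho_1$ measures their distance and $\epsilon$ their size. We set $\Omega(\varrho)\equiv\Omega^o\setminus\bigcup_jz_j(K_j)$ and we denote by $u[\varrho]$ the solution of
\begin{equation}\label{bvp}
\left\{
\begin{array}{ll}
\Delta u=0&\text{in }\Omega(\varrho)\,,\\
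(\partial_\nu u)(z_j(t))=f_j(t)&\text{for }t\in\partial\Omega_j\,,\ j\in\{1,\dots,N\}\,,\\
u=g&\text{on }\partial\Omega^o\,,
\end{array}\right.
\end{equation}
where $\nu$ is the unit normal pointing out of the holes. We call $r_\ast\geq0$ \emph{admissible} if the sets $p^j+r_\ast K_j$ are pairwise disjoint.

For $N=2$ and sets of class $C^{1,\alpha}$, Dalla Riva and Musolino \cite[Thm.~6.1]{DaMu16} proved that the restrictions of $u[\varrho]$ at the scales $1$, $\varrho_1$, and $\epsilon$ are real analytic in $\varrho$ near $(0,r_\ast)$ for each admissible $r_\ast$, apart from explicit logarithmic terms if $n=2$. Their proof rests on the Implicit Function Theorem and does not describe the neighborhood of $(0,r_\ast)$. This leaves the following questions.
\begin{enumerate}
\item[(i)] When the cluster is small, how large can $\varrho_2$ be in the power series centered at $(0,0)$?
\item[(ii)] When $\varrho_2=r_\ast$ is prescribed, how large can $\varrho_1$ be in the power series in $\varrho_1$?
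\item[(iii)] What is the domain of convergence of the double series?
\end{enumerate}

Asymptotic expansions in perforated domains are treated in the monographs of Il'in \cite{Il92} and of Maz'ya, Nazarov, and Plamenevskij \cite{MaNaPl00}. For moderately close holes we refer to Bonnaillie-No\"el, Dambrine, Tordeux, and Vial \cite{BoDaToVi09} and to Bonnaillie-No\"el, Dambrine, and Lacave \cite{BoDaLa16}. Convergent expansions come from the functional analytic approach of Lanza de Cristoforis (see \cite{DaLaMu21}). The result of \cite{DaMu16} has been carried over to the planar Dirichlet problem in \cite{DaMu17} and to the Poisson equation in \cite{DaMu18}. Costabel, Dalla Riva, Dauge, and Musolino \cite{CoDaDaMu17,CoDaDaMu24} have dealt with Lipschitz and rougher perturbations of corners and cones, and Feppon and Ammari \cite{FeAm22} have related layer potentials to compound expansions. These works prove convergence for sufficiently small parameters.

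There are also results without smallness assumptions. For prescribed sources, convergence of the two-center multipole expansion is classical, since only the kernel has to be expanded (see, \textit{e.g.}, Tricarico \cite{Tr08}). In the plane, Mityushev and Rogosin \cite{Mi15,MiRo00} obtain convergent series in the contrast parameter for all non-overlapping inclusions. For disks their method also yields expansions in powers of the radius, and we claim no novelty for convergence in that special case. Choi and Lim \cite{ChLi26} give convergent expansions in the space variable for a fixed planar geometry. We know of no earlier determination of the radius of convergence in the geometric parameters for holes of general shape.

Here we answer questions (i)--(iii) in terms of the numbers
\[
d\equiv\operatorname{dist}(0,\partial\Omega^o)\,,\qquad R_j\equiv\max_{t\in K_j}|t|\,,\qquad D_{jk}\equiv\max_{t\in K_j,\,s\in K_k}|t-s|\,,
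\]
\[
r^\sharp\equiv\min_{j\neq k}\frac{|p^j-p^k|}{D_{jk}}\,,\qquad \rho(r_\ast)\equiv\max_j\max_{t\in K_j}|p^j+r_\ast t|\,,
\]
and of the set
\begin{equation}\label{D}
\cD\equiv\bigl\{\varrho\in\C^2:\ |\varrho_2|<r^\sharp\,,\ \ |\varrho_1|\,(|p^j|+|\varrho_2|R_j)<d\ \ \forall j\bigr\}\,.
\end{equation}
For two holes the answer to (i) is $r^\sharp$, and for any number of holes the answer to (ii) is $d/\rho(r_\ast)$. Both hold in every dimension and for all shapes. The answer to (iii) is $\cD$ if $n=2$, and also if $n\geq3$ and the $\Omega_j$ are balls centered at $0$. For other shapes and $n\geq3$ we answer (iii) only in part, by explicit bounds (cf.~Remark \ref{rem:open}). The optimality concerns the solution on the boundary of the holes, and it holds for generic data. As a by-product, the representation theorem of \cite{DaMu16} extends to $N$ Lipschitz holes.

The difficulty is that the integral operator of the problem might fail to be invertible at some complex $\varrho$, where no boundary value problem is available. We exclude this by proving that its real part is positive. In the plane, a complex dilation amounts to two opposite real rotations of the holes. For $n\geq3$ the main tool is Lemma \ref{lem:key}, an energy inequality for complex dilations with the same constant as for real ones. We work with harmonic gradient fields in the holes, a classical point of view for which we refer to Khavinson, Putinar, and Shapiro \cite{KhPuSh07}. In the plane, the energy inequalities that we use for real parameters are akin to those of Grunsky and Goluzin (cf.~Duren and Schiffer \cite{DuSc90}).

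Section \ref{nota} fixes the notation, Section \ref{for} introduces the unknown and the sets of parameters, and Section \ref{prel} contains four preliminary lemmas. We derive an integral equation in Section \ref{finteq} and solve it for complex parameters in Section \ref{inv}. Our main result is proved in Section \ref{conv}, and the representation formulas for $u[\varrho]$ in Section \ref{fure}.

\section{Notation}\label{nota}

Functions are complex valued unless they are said to be real. For $z,z'\in\C^n$ we write $z\cdot z'\equiv\sum_hz_hz'_h$ and $z^2\equiv z\cdot z$. The open ball of $\R^n$ with center $0$ and radius $r$ is $\B(r)$, and $s_n$ is the area of $\partial\B(1)$. We set
\[
S_2(z)\equiv\frac1{4\pi}\log z^2\,,\qquad S_n(z)\equiv\frac{(z^2)^{1-n/2}}{(2-n)s_n}\quad(n\geq3)\,,
\]
with the principal branches, whenever $z^2\notin\,]-\infty,0]$. On $\R^n$ we have $\Delta S_n=\delta_0$. We write the Dirichlet Green function of $\Omega^o$ as $S_n(x-y)-\Gamma(x,y)$. Thus $\Gamma$ is real, symmetric, and harmonic in each variable. We denote by $\tilde u$ the harmonic function in $\Omega^o$ with boundary values $g$.

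Vector fields are always extended by zero to $\R^n$, their divergence is taken in $\R^n$, and $\|\cdot\|$ is the $L^2$ norm. For an open set $O$, we denote by $P_O$ the orthogonal projection of $L^2(\R^n)^n$ onto the closure of $\nabla C_c^\infty(O)$, and we set $P\equiv P_{\R^n}$. If $F$ has compact support, then $PF=\nabla(S_n\ast\dv F)$. We set
\[
\qa(F)\equiv\|F-PF\|^2=\frac1{(2\pi)^n}\int_{\R^n}\sum_{h<l}\frac{|\xi_h\hat F_l-\xi_l\hat F_h|^2}{|\xi|^2}\,d\xi\,,\qquad \qc(F)\equiv\|PF\|^2\,,
\]
where $\hat F(\xi)\equiv\int e^{-i\xi\cdot x}F(x)\,dx$. For a tuple $F=(F_1,\dots,F_N)$, the symbols $\qa(F)$, $\qc(F)$, $\|F\|^2$ denote the sums over the components. We denote by $\cH(O)$ the space of gradients of harmonic functions in $H^1(O)$, and we set $\cH\equiv\prod_j\cH(\Omega_j)$.

All results hold in each of the following two settings. In the \emph{Sobolev setting} we assume only \eqref{dom}. The data $(f_1,\dots,f_N,g)$ range in $\mathcal Y\equiv\prod_jH^{-1/2}(\partial\Omega_j)\times H^{1/2}(\partial\Omega^o)$, and we set $X\equiv\cH$ and $W(O)\equiv H^1(O)$. In the \emph{Schauder setting}, which is that of \cite{DaMu16}, the sets in \eqref{dom} are of class $C^{1,\alpha}$ with $\alpha\in\,]0,1[$, and
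\[
\mathcal Y\equiv\prod_jC^{0,\alpha}(\partial\Omega_j)\times C^{1,\alpha}(\partial\Omega^o)\,,\qquad X\equiv\cH\cap\prod_jC^{0,\alpha}(K_j)^n\,,\qquad W(O)\equiv C^{1,\alpha}(\cl O)\,.
\]
We identify $f_j$ with the distribution $f_j\,d\sigma$ on $\R^n$.

\section{The unknown and the sets of parameters}\label{for}

A finite union of disjoint compact sets with connected complements has connected complement. Hence $\Omega(\varrho)$ is connected, and there is a unique $u[\varrho]\in H^1(\Omega(\varrho))$ with trace $g$ on $\partial\Omega^o$ such that
\begin{equation}\label{weak}
\int_{\Omega(\varrho)}\nabla u[\varrho]\cdot\nabla\phi\,dx=-\epsilon^{n-1}\sum_j\langle f_j,\phi\circ z_j\rangle\qquad\forall\phi\in H^1_0(\Omega^o)\,.
\end{equation}
This is the meaning of \eqref{bvp}. We extend $u[\varrho]$ to each hole as the harmonic function with the same trace. Our unknown is the tuple $\Theta[\varrho]\in\cH$ given by
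\begin{equation}\label{Theta}
\Theta_j[\varrho](t)\equiv(\nabla u[\varrho])(z_j(t))\qquad\forall t\in\Omega_j\,.
\end{equation}
To know $\Theta_j[\varrho]$ is to know the trace of $u[\varrho]$ on the $j$-th hole up to a constant.

Next we introduce two subsets of $\cD$. The first is
\[
\cD^\flat\equiv\{\varrho\in\cD:|\varrho_2|<r^\flat\}\,,\qquad r^\flat\equiv\min_{j\neq k}\frac{|p^j-p^k|}{R_j+R_k}\,.
\]
Since $0\in K_j$, we have $r^\sharp/2\leq r^\flat\leq r^\sharp$. The second is
\[
\cD^\natural\equiv\Bigl\{\varrho\in\cD:\ \max_j\sum_{k\neq j}\kappa_{jk}^n+\sum_j\kappa_j^n<1\Bigr\}\,,\qquad
\kappa_{jk}\equiv\frac{|\varrho_2|D_{jk}}{|p^j-p^k|}\,,\quad\kappa_j\equiv\frac{|\varrho_1\varrho_2|R_j}{d-|\varrho_1||p^j|}\,.
\]
On $\cD$ all the numbers $\kappa_{jk}$, $\kappa_j$ are less than $1$. Therefore
\begin{equation}\label{factor}
\bigl(\varrho_1,(2N-1)^{-1/n}\varrho_2\bigr)\in\cD^\natural\qquad\forall\varrho\in\cD\,.
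\end{equation}
If $N=2$, then $\cD^\natural$ contains $(0,\varrho_2)$ whenever $|\varrho_2|<r^\sharp$. Finally, we set
\[
\mathcal G\equiv\cD\quad\text{if }n=2\,,\qquad\mathcal G\equiv\cD^\flat\cup\cD^\natural\quad\text{if }n\geq3\,.
\]
All these sets are unions of open polydiscs centered at $(0,0)$. So a holomorphic function on one of them is the sum of its Taylor series there, with absolute and locally uniform convergence.

\section{Preliminaries}\label{prel}

Let $\Lie(r)$ be the set of finite sums $\sum_ha_hv_h$ with $a_h\in\C$, $v_h\in\R^n$, and $\sum_h|a_h||v_h|<r$. It is the open ball of a norm on $\C^n$, known as the Lie ball. The following lemma is classical (cf.~Hayman \cite{Ha70} and Siciak \cite{Si74}), and we include a short proof.

\begin{lemma}\label{lem:lie}
If $z\in\Lie(r)$, $\xi\in\R^n$, and $|\xi|\geq r$, then $(z-\xi)^2\notin\,]-\infty,0]$. A harmonic function on $\B(r)$ with values in a Banach space extends holomorphically to $\Lie(r)$, where its expansion in homogeneous polynomials converges locally uniformly. The same holds on $\Lie(r)\times\Lie(r')$ for a smooth function of two variables which is harmonic in each.
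\end{lemma}
\begin{proof}
Suppose that $(z-\xi)^2=-c^2$ with $c\geq0$. Passing to $(z,0)$ and $(\xi,c)$ in dimension $n+1$, we may assume that $c=0$. Write $z=x+iy=\sum a_hv_h$ with $\sum|a_h||v_h|<r$. Then $\xi-x$ and $y$ are orthogonal and have the same length. So $\xi-x=Jy$ for a real skew-symmetric matrix $J$ of norm at most $1$. Hence $\xi=\sum(\re a_h+\im a_h\,J)v_h$ and $|\xi|\leq\sum|a_h||v_h|<r$, a contradiction. The Poisson integrals over spheres of radius less than $r$ now provide the extensions. The expansions converge because $\Lie(r)$ is balanced.
\end{proof}

\begin{lemma}\label{lem:coer}
Let $O$ be a bounded open Lipschitz set with connected exterior. Then there is $c>0$ such that $\qa(F)\geq c\|F\|^2$ for all $F\in\cH(O)$.
\end{lemma}
\begin{proof}
The function $w\equiv S_n\ast\dv F$ is in $H^1_{\mathrm{loc}}(\R^n)$ and is harmonic in $O$. The Dirichlet principle, the trace theorem, and the Poincar\'e inequality give $\|\nabla w\|_{L^2(O)}\leq C\|\nabla w\|_{L^2(\R^n\setminus O)}$. Since $\|\nabla w\|^2_{L^2(\R^n\setminus O)}\leq\qa(F)$, we have $\|F\|^2=\qa(F)+\|\nabla w\|^2\leq(C^2+2)\qa(F)$.
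\end{proof}

Given a ball $B=\B(r)$, $F\in L^2(B)^n$, and $l\geq1$, we denote by $F^{(l)}$ the orthogonal projection of $F$ in $L^2(B)^n$ onto the gradients of the homogeneous harmonic polynomials of degree $l$. We set $\lambda_l\equiv l/(2l+n-2)$, so that $\lambda_l\leq1-\lambda_l$.

\begin{lemma}\label{lem:ball}
If $F\in L^2(B)^n$, then
\[
\|PF\|^2-\|P_BF\|^2=\sum_l\lambda_l\|F^{(l)}\|^2\leq\qc(F)\,,\qquad\sum_l(1-\lambda_l)\|F^{(l)}\|^2\leq\qa(F)\,.
\]
Both inequalities are equalities if $F\in\cH(B)$.
\end{lemma}
\begin{proof}
We may take $r=1$. The space $L^2(B)^n$ is the orthogonal sum of $\nabla H^1_0(B)$, of $\cH(B)$, and of the fields with vanishing divergence in $\R^n$. Both $P$ and $P_B$ are the identity on the first summand and vanish on the third, and $P_B$ vanishes on the second. Let $F=\nabla Y$ in $B$, with $Y$ harmonic and homogeneous of degree $l$. Then $\dv F=-lY\,d\sigma$. So $S_n\ast\dv F$ equals $\lambda_lY$ in $B$ and $\lambda_lY|x|^{2-n-2l}$ outside, and $PF=\lambda_lF$ in $B$. This diagonalizes the forms in the statement, and the lemma follows.
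\end{proof}

For real $\tau$, the next inequality is just the Cauchy--Schwarz inequality for the form $\qa$. The point is that it persists for complex $\tau$.

\begin{lemma}\label{lem:key}
Let $n\geq3$, $p\in\R^n\setminus\{0\}$, $\tau\in\C$. Let $F,G\in L^2(\R^n)^n$ be real and compactly supported. Assume that $|\tau||t-s|<|p|$ for all $t\in\operatorname{supp}F$ and $s\in\operatorname{supp}G$. Then
\[
\Bigl|\tau^n\iint F(t)\cdot\nabla^2S_n(p+\tau(t-s))G(s)\,ds\,dt\Bigr|\leq\qa(F)^{1/2}\qa(G)^{1/2}\,.
\]
\end{lemma}
\begin{proof}
By mollification and rotation, we may assume that $F$, $G$ are smooth and that $p=|p|e_1$. Let $\tau\neq0$, and write $|p|/\tau=ce^{i\theta}$ with $c>0$. The function $k(w)\equiv\tau^{n-2}S_n(p+\tau w)$ is harmonic in $\B(c)$. We set
\[
\psi\equiv\sum_{h<l}(\partial_hF_l-\partial_lF_h)\ast(\partial_hG_l-\partial_lG_h)^\vee\,,
\]
where $\phi^\vee(s)\equiv\phi(-s)$. Then $\psi$ is real and belongs to $C_c^\infty(\B(c))$. Two integrations by parts give
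\[
\int\psi k\,dw=\iint\Bigl(F(t)\cdot\nabla^2k(t-s)G(s)-F(t)\cdot G(s)\,\Delta k(t-s)\Bigr)\,ds\,dt\,,
\]
which is the quantity to be estimated because $\Delta k=0$. By the Cauchy--Schwarz inequality, it suffices to prove that
\begin{equation}\label{key1}
\Bigl|\int\psi k\,dw\Bigr|\leq\frac1{(2\pi)^n}\int_{\R^n}\frac{|\hat\psi(\xi)|}{|\xi|^2}\,d\xi\,.
\end{equation}

Let $\Sigma$ be the unit sphere of $e_1^\perp$. The Fourier transform in the last $n-1$ variables gives the classical formula
\[
S_n(x)=-\frac1{2(2\pi)^{n-1}}\int_\Sigma\int_0^\infty e^{-y(x_1+i\omega\cdot x)}y^{n-3}\,dy\,d\omega=-\frac{(n-3)!}{2(2\pi)^{n-1}}\int_\Sigma(x_1+i\omega\cdot x)^{2-n}\,d\omega
\]
for $x_1>0$. For $\tau>0$ we have $k(w)=S_n(ce_1+w)$. By analytic continuation in $\tau$ we obtain
\[
k(w)=-\frac{(n-3)!}{2(2\pi)^{n-1}}\int_\Sigma(ce^{i\theta}+w_1+i\omega\cdot w)^{2-n}\,d\omega\qquad\forall w\in\B(c)\,.
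\]
For each $\omega$, consider the orthonormal vectors $v\equiv e_1\cos\theta+\omega\sin\theta$ and $v'\equiv-e_1\sin\theta+\omega\cos\theta$. Then $ce^{i\theta}+w_1+i\omega\cdot w=e^{i\theta}(c+v\cdot w+iv'\cdot w)$, and $c+v\cdot w>0$. Hence
\begin{equation}\label{key2}
\int\psi k\,dw=-\frac{e^{-i(n-2)\theta}}{2(2\pi)^{n-1}}\int_\Sigma\int_0^\infty y^{n-3}e^{-cy}\,\hat\psi(yv'-iyv)\,dy\,d\omega\,.
\end{equation}
Now fix $\omega$ and $y>0$, and consider the entire function
\[
\chi(\zeta)\equiv(y\cos\theta+\zeta\sin\theta)^{n-2}e^{-ic\zeta}\,\hat\psi(yv'+\zeta v)\,.
\]
It is bounded for $\im\zeta\leq0$, because $\psi$ is smooth and $c+v\cdot w>0$ on its support. At $\zeta=-iy$ the first factor has modulus $y^{n-2}$. For real $\zeta$ it equals $(\omega\cdot\xi)^{n-2}$, where $\xi\equiv yv'+\zeta v$ and $|\xi|^2=y^2+\zeta^2$. So the Poisson formula for the lower half-plane yields
\[
y^{n-3}e^{-cy}|\hat\psi(yv'-iyv)|=\frac{|\chi(-iy)|}y\leq\frac1\pi\int_\R\frac{|\omega\cdot\xi|^{n-2}|\hat\psi(\xi)|}{|\xi|^2}\,d\zeta\,.
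\]
As $y$ and $\zeta$ vary, $\xi$ covers one half of the plane spanned by $e_1$ and $\omega$, and the boundary of this half-plane passes through $0$. The last integrand is even in $\xi$, because $\psi$ is real. Thus its integral over this half-plane equals its integral over $\{\xi_1e_1+r\omega:\xi_1\in\R,\ r>0\}$. In cylindrical coordinates we conclude that the double integral in \eqref{key2} has modulus at most $\pi^{-1}\int_{\R^n}|\hat\psi||\xi|^{-2}\,d\xi$. This proves \eqref{key1}.
\end{proof}

\section{Formulation of problem \eqref{bvp} in terms of an integral equation}\label{finteq}

Let $\mathcal K$ be the open set of those $\varrho\in\C^2$ such that
\[
z_j(t)\in\Lie(d)\,,\qquad(p^j-p^k+\varrho_2(t-s))^2\notin\,]-\infty,0]\qquad\forall j\neq k\,,\ t\in K_j\,,\ s\in K_k\,.
\]
By Lemma \ref{lem:lie}, $\mathcal K$ contains $\cD$ and the discs $\{|\varrho_1|<d/\rho(r_\ast)\}\times\{r_\ast\}$ with $r_\ast$ admissible. A pair of positive numbers is in $\mathcal K$ exactly when the holes are disjoint and lie in $\B(d)$. We extend $\tilde u$ to $\Lie(d)$ and $\Gamma$ to $\Lie(d)^2$.

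Let $\varrho\in\mathcal K$, and let $\mu=(\mu_k)$ be a tuple of distributions with $\operatorname{supp}\mu_k\subseteq K_k$. We set
\[
(E[\varrho]\mu)_j(t)\equiv\varrho_2^{n-1}\sum_{k\neq j}\bigl\langle\mu_k,\nabla S_n(p^j-p^k+\varrho_2(t-\cdot))\bigr\rangle-\epsilon^{n-1}\sum_k\bigl\langle\mu_k,\nabla_x\Gamma(z_j(t),z_k(\cdot))\bigr\rangle\,.
\]
This is the gradient of a function of $t$ which is harmonic near $K_j$. Then we define
\[
\begin{split}
(M_0F)_j&\equiv(F_j-PF_j)_{|\Omega_j}\,,\qquad M[\varrho]F\equiv M_0F-E[\varrho](\dv F_k)_k\qquad\forall F\in\cH\,,\\
\Phi_j[\varrho]&\equiv\bigl((\nabla\tilde u)\circ z_j+\nabla(S_n\ast f_j)+(E[\varrho](f_k)_k)_j\bigr)_{|\Omega_j}\,.
\end{split}
\]

\begin{proposition}\label{prop:finteq}
The following statements hold.
\begin{enumerate}
\item[(i)] The maps $M$ and $\Phi$ are holomorphic from $\mathcal K$ to $\mathcal L(X)$ and to $X$, respectively. On $X$, the operator $M_0$ is invertible and $M[\varrho]-M_0$ is compact. If $M[\varrho]$ is injective on $\cH$, then it is invertible on $X$.
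\item[(ii)] Let $\varrho\in\mathcal K\cap\,]0,+\infty[^2$ and $\mu_k\equiv f_k+\dv\Theta_k[\varrho]$. Then $M[\varrho]\Theta[\varrho]=\Phi[\varrho]$ and
\begin{equation}\label{repr}
u[\varrho](x)=\tilde u(x)+\epsilon^{n-1}\sum_k\bigl\langle\mu_k,S_n(x-z_k(\cdot))-\Gamma(x,z_k(\cdot))\bigr\rangle\,.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
The kernels of $E[\varrho]$ are holomorphic in $\varrho$ and smooth in $(t,s)$, which gives holomorphy and compactness. In the Sobolev setting $M_0$ is invertible by Lemma \ref{lem:coer}. In the Schauder setting, $F\mapsto(\nu\cdot F_j)_j$ is an isomorphism from $X$ onto the tuples of $C^{0,\alpha}$ functions with zero integrals. Since $\dv F_j=-\nu\cdot F_j\,d\sigma$, the jump relations show that it transforms $M_0$ into the operators
\[
\phi\mapsto\frac12\phi+\int_{\partial\Omega_j}\nu(\cdot)\cdot\nabla S_n(\cdot-s)\phi(s)\,d\sigma_s\,.
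\]
These preserve the integral and are isomorphisms of $C^{0,\alpha}(\partial\Omega_j)$. Moreover, a single layer potential with $C^{0,\alpha}$ density is of class $C^{1,\alpha}$ up to the boundary on both sides, with continuous dependence on the density (for both facts see \cite[Lem.~4.1]{DaMu16}). The last claim of (i) is the Fredholm alternative.

By \eqref{weak} and \eqref{Theta}, the extended solution satisfies $\langle\Delta u[\varrho],\phi\rangle=\epsilon^{n-1}\sum_k\langle\mu_k,\phi\circ z_k\rangle$ for all $\phi\in C_c^\infty(\Omega^o)$. Since $u[\varrho]-\tilde u\in H^1_0(\Omega^o)$, formula \eqref{repr} follows. We take its gradient at $x=z_j(t)$ and use that $\nabla S_n$ is homogeneous of degree $1-n$. This gives
\[
\Theta_j=(\nabla\tilde u)\circ z_j+\nabla(S_n\ast\mu_j)+(E[\varrho]\mu)_j\qquad\text{in }\Omega_j\,,
\]
which is the equation in (ii).
\end{proof}

We denote by $\mathcal R$ the open set of those $\varrho\in\mathcal K$ for which $M[\varrho]$ is invertible. From now on we set $\Theta[\varrho]\equiv M[\varrho]^{-1}\Phi[\varrho]$ for all $\varrho\in\mathcal R$. This map is holomorphic with values in $X$, and it agrees with \eqref{Theta} for positive parameters.

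\section{Solution of the integral equation for complex parameters}\label{inv}

For $\varrho\in\mathcal K$ and $F_j\in L^2(K_j)^n$, we consider the complex quadratic forms
\[
\begin{split}
\qt^{jk}_\varrho(F)&\equiv\varrho_2^n\iint F_j(t)\cdot\nabla^2S_n(p^j-p^k+\varrho_2(t-s))F_k(s)\,ds\,dt\,,\qquad\qt_\varrho\equiv\sum_{j\neq k}\qt^{jk}_\varrho\,,\\
\qb_\varrho(F)&\equiv-\epsilon^n\sum_{j,k}\iint F_j(t)\cdot\nabla_x\nabla_y\Gamma(z_j(t),z_k(s))F_k(s)\,ds\,dt\,.
\end{split}
\]
If $F\in\cH$ is real, then
\[
\qm_\varrho(F)\equiv\sum_j\int_{\Omega_j}(M[\varrho]F)_j\cdot F_j\,dt=\qa(F)-\qt_\varrho(F)+\qb_\varrho(F)\,.
\]
The bilinear form of $M[\varrho]$ is symmetric. Thus, for real $F',F''\in\cH$ and $F=F'+iF''$, the real part of $\sum_j\int(M[\varrho]F)_j\cdot\overline{F_j}\,dt$ equals $\re\qm_\varrho(F')+\re\qm_\varrho(F'')$. By Proposition \ref{prop:finteq} (i), we deduce that
\begin{equation}\label{crit}
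\varrho\in\mathcal R\quad\text{if}\quad\re\qm_\varrho(F)>0\ \text{ for all real }F\in\cH\setminus\{0\}\,.
\end{equation}

We first bound $\qb_\varrho$ by a form which depends on $\Omega^o$ only through $d$. We choose real homogeneous harmonic polynomials $Y_\gamma$ of degrees $l(\gamma)\geq1$ whose gradients form an orthogonal basis of $\cH(\B(d))$, normalized by $\|\nabla Y_\gamma\|^2_{L^2(\B(d))}=\lambda_{l(\gamma)}$. We set
\[
\beta_\varrho(F)\equiv|\epsilon|^n\sum_\gamma|J_\gamma|^2\,,\qquad J_\gamma\equiv\sum_j\int F_j(t)\cdot(\nabla Y_\gamma)(z_j(t))\,dt\,.
\]
By homogeneity, $\beta_\varrho$ does not depend on the argument of $\varrho_1$. The form $\qt_\varrho$ does not depend on $\varrho_1$ at all.

\begin{lemma}\label{lem:real}
Let $\varrho\in\mathcal K$, and let $F_j\in L^2(K_j)^n$ be real. Then $|\qb_\varrho(F)|\leq\beta_\varrho(F)$. If $\varrho_2\geq0$, then
\begin{equation}\label{realineq}
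\qt_\varrho(F)+\beta_\varrho(F)\leq\qa(F)\,,\qquad-\qt_\varrho(F)+\beta_\varrho(F)\leq\qc(F)\,.
\end{equation}
Here the $K_j$ may be any compact sets.
\end{lemma}
\begin{proof}
Let $B\equiv\B(d)$. By Lemma \ref{lem:lie}, we have $-\nabla_x\nabla_y\Gamma=\sum c_{\gamma\gamma'}\nabla Y_\gamma(x)\otimes\nabla Y_{\gamma'}(y)$ on $\Lie(d)^2$, with $(c_{\gamma\gamma'})$ real and symmetric and the terms grouped by degree. Let $V$ be a real $L^2$ field with compact support in $B$, and let $v_\gamma\equiv\int V\cdot\nabla Y_\gamma$. Since $P_B\leq P_{\Omega^o}\leq P$, Lemma \ref{lem:ball} gives
\begin{equation}\label{cmatrix}
0\leq\sum c_{\gamma\gamma'}v_\gamma v_{\gamma'}=\|PV\|^2-\|P_{\Omega^o}V\|^2\leq\|PV\|^2-\|P_BV\|^2=\sum v_\gamma^2\leq\min\{\qa(V),\qc(V)\}\,.
\end{equation}
Every finitely supported real sequence $(v_\gamma)$ arises from a polynomial gradient restricted to $\B(d/2)$. So the matrix $(c_{\gamma\gamma'})$ has norm at most $1$ on $\ell^2$. Since $\qb_\varrho(F)=\epsilon^n\sum c_{\gamma\gamma'}J_\gamma J_{\gamma'}$, the first claim follows.

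Inequalities \eqref{realineq} are trivial if $\varrho_2=0$. So let $\varrho_2>0$. We may assume that $\varrho_1>0$, because $\beta_\varrho=0$ if $\varrho_1=0$. Let $V$ equal $\epsilon^{-n/2}F_j\circ z_j^{-1}$ on $z_j(K_j)$ for each $j$, and $0$ elsewhere. A change of variables shows that
\begin{equation}\label{phys}
\qa(V)=\qa(F)-\qt_\varrho(F)\,,\qquad\qc(V)=\qc(F)+\qt_\varrho(F)\,,
\end{equation}
and that $\sum v_\gamma^2=\beta_\varrho(F)$. Now \eqref{realineq} is the last inequality of \eqref{cmatrix}.
\end{proof}

In the next two lemmas we extend the first inequality of \eqref{realineq} to complex $\varrho_2$. In both proofs we write $\varrho_2=re^{i\theta}$ with $r\geq0$, and we assume, as we may, that $\varrho_1\geq0$.

\begin{lemma}\label{lem:plane}
Let $n=2$ and $\varrho\in\cD$. If $F$ is real, then $\re\qt_\varrho(F)+\beta_\varrho(F)\leq\qa(F)$.
\end{lemma}
\begin{proof}
Let $O_\pm$ be the rotations of $\R^2$ by the angles $\pm\theta$. Let $\qt^\pm$ and $\beta^\pm$ be the values of the forms $\qt$ and $\beta$ for the parameters $(\varrho_1,r)$, the sets $O_\pm K_j$, and the fields $O_\pm F_j\circ O_\pm^{-1}$, with the same points $p^j$. A common rotation does not change $R_j$, $D_{jk}$, or $\qa$. Hence Lemma \ref{lem:real} gives $\qt^\pm+\beta^\pm\leq\qa(F)$, and it suffices to show that
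\begin{equation}\label{avg}
\re\qt_\varrho(F)=\tfrac12(\qt^++\qt^-)\,,\qquad\beta_\varrho(F)=\tfrac12(\beta^++\beta^-)\,.
\end{equation}
The linear forms $\zeta^\pm(z)\equiv z_1\pm iz_2$ on $\C^2$ satisfy $z^2=\zeta^+(z)\zeta^-(z)$ and
\begin{equation}\label{rot}
\zeta^\pm(p+\varrho_2w)=\zeta^\pm(p+rO_\pm w)\qquad\forall p,w\in\R^2\,.
\end{equation}
The distributions $\mu_j\equiv\dv F_j$ are real, and the divergences of the rotated fields are their images under $O_\pm$. We have
\[
\qt_\varrho(F)=-\sum_{j\neq k}\bigl\langle\mu_j\otimes\mu_k,S_2(p^j-p^k+\varrho_2(t-s))\bigr\rangle\,.
\]
By \eqref{rot}, $2\re S_2(p+\varrho_2w)=S_2(p+rO_+w)+S_2(p+rO_-w)$, and the first equality of \eqref{avg} follows.

Next, the polynomials $Y_\gamma$ of degree $l$ can be taken to be $c_l((\zeta^+)^l+(\zeta^-)^l)/2$ and $c_l((\zeta^+)^l-(\zeta^-)^l)/(2i)$, with $c_l>0$. Therefore
\[
\beta_\varrho(F)=\sum_l\frac{c_l^2}2\bigl(|I_l^+|^2+|I_l^-|^2\bigr)\,,\qquad I_l^\pm\equiv\sum_j\bigl\langle\mu_j,(\zeta^\pm\circ z_j)^l\bigr\rangle\,.
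\]
For real parameters the two numbers $I_l^\pm$ are conjugate. By \eqref{rot}, $I_l^+$ equals the corresponding number for the configuration rotated by $O_+$, and $I_l^-$ that for $O_-$. Hence $\beta^\pm=\sum_lc_l^2|I_l^\pm|^2$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $n\geq2$ and $\varrho\in\cD^\flat$. If $F$ is real, then $\re\qt_\varrho(F)+\beta_\varrho(F)\leq\qa(F)$. This holds also for a single hole, with $\qt_\varrho=0$ and $r^\flat=r^\sharp=+\infty$.
\end{lemma}
\begin{proof}
We regard $F_j$ as a field on $\B(R_j)$ and we set $Z_j\equiv\sum_le^{i(l-1)\theta}F_j^{(l)}\in\cH(\B(R_j))$. If $h$ is harmonic near $\cl\B(rR_j)$, then its expansion in homogeneous polynomials gives
\[
\int F_j(t)\cdot(\nabla h)(\varrho_2t)\,dt=\int Z_j(t)\cdot(\nabla h)(rt)\,dt\,.
\]
Let $\qt'$ and $\beta'$ be the forms for the parameters $(\varrho_1,r)$ and the sets $\cl\B(R_j)$. They are defined because $\varrho\in\cD^\flat$. We apply the last identity to the polynomials $Y_\gamma$, and to $S_n$ in each of the two variables (cf.~Lemma \ref{lem:lie}). We obtain $\beta_\varrho(F)=\beta'(Z)$ and $\qt_\varrho(F)=e^{in\theta}\qt'(Z)$.

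Write $e^{in\theta/2}Z=Z'+iZ''$ with $Z'$ and $Z''$ real. We use the first inequality of \eqref{realineq} for $Z'$ and the second for $Z''$. Then Lemma \ref{lem:ball} and $\lambda_l\leq1-\lambda_l$ give
\[
\begin{split}
\re\qt_\varrho(F)+\beta_\varrho(F)&=\qt'(Z')+\beta'(Z')-\qt'(Z'')+\beta'(Z'')\leq\qa(Z')+\qc(Z'')\\
&\leq\sum_{j,l}(1-\lambda_l)\bigl(\|Z_j'^{(l)}\|^2+\|Z_j''^{(l)}\|^2\bigr)=\sum_{j,l}(1-\lambda_l)\|F_j^{(l)}\|^2\leq\qa(F)\,.\qedhere
\end{split}
\]
\end{proof}

\begin{proposition}\label{prop:inv}
The set $\mathcal R$ contains $\mathcal G$. It also contains the disc $\{|\varrho_1|<d/\rho(r_\ast)\}\times\{r_\ast\}$ for each admissible $r_\ast$.
\end{proposition}
\begin{proof}
We check \eqref{crit}. Let $F\in\cH$ be real and nonzero. By Lemmas \ref{lem:coer} and \ref{lem:real},
\[
\qa(F)>0\,,\qquad\re\qm_\varrho(F)\geq\qa(F)-\re\qt_\varrho(F)-\beta_\varrho(F)\,.
\]

First consider $\cD^\flat$, or $\cD$ if $n=2$. For fixed $\varrho_1$, the section of this set is a disc centered at $\varrho_2=0$. On this disc $\re\qm_\varrho(F)$ is a harmonic function of $\varrho_2$, which is nonnegative by Lemmas \ref{lem:plane} and \ref{lem:flat}. At the center it equals $\qa(F)>0$. Hence it is positive everywhere.

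Next let $r_\ast$ be admissible. By Lemma \ref{lem:real}, the harmonic function $\varrho_1\mapsto\re\qm_{(\varrho_1,r_\ast)}(F)$ is nonnegative for $|\varrho_1|<d/\rho(r_\ast)$. Its value at $0$ is $\qa(F)-\qt_{(0,r_\ast)}(F)$, which is positive. This is clear if $r_\ast=0$, and otherwise it follows from \eqref{phys} and from Lemma \ref{lem:coer} applied to the union of the holes. Again the function is positive everywhere.

Finally, let $n\geq3$ and $\varrho\in\cD^\natural$. As a function of $\varrho_2$, $\qt_\varrho^{jk}(F)$ is holomorphic for $|\varrho_2|<|p^j-p^k|/D_{jk}$ and has a zero of order at least $n$ at $0$. Lemma \ref{lem:key} and the Schwarz Lemma yield $|\qt_\varrho^{jk}(F)|\leq\kappa_{jk}^n\qa(F_j)^{1/2}\qa(F_k)^{1/2}$. Since $\kappa_{jk}=\kappa_{kj}$, we have
\[
|\qt_\varrho(F)|\leq\Bigl(\max_j\sum_{k\neq j}\kappa_{jk}^n\Bigr)\qa(F)\,.
\]
Let $\beta^j_\varrho(F_j)$ be the form $\beta$ for the $j$-th hole alone, and fix $\varrho_1\neq0$. By Lemma \ref{lem:flat}, $\beta_\varrho^j(F_j)\leq\qa(F_j)$ on the disc $|\varrho_2|<(d-|\varrho_1||p^j|)/(|\varrho_1|R_j)$. The function $|\varrho_2|^{-n}\beta_\varrho^j(F_j)$ is a sum of squared moduli of polynomials in $\varrho_2$. The maximum principle, applied to the partial sums, gives $\beta_\varrho^j(F_j)\leq\kappa_j^n\qa(F_j)$. This is also true if $\varrho_1=0$. Thus
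\[
\beta_\varrho(F)\leq\Bigl(\sum_j\beta^j_\varrho(F_j)^{1/2}\Bigr)^2\leq\Bigl(\sum_j\kappa_j^n\Bigr)\qa(F)\,,
\]
and $\re\qm_\varrho(F)>0$ by the definition of $\cD^\natural$.
\end{proof}

\section{The domain of convergence}\label{conv}

A singularity of the kernels could in principle cancel in $M^{-1}\Phi$. We now show that this does not happen for all data. We use the analytic Fredholm theorem \cite{St68} in the following form. If $C(\tau)$ is a holomorphic family of compact operators on a Banach space, defined on a disc, and if $I+C(\tau)$ is invertible at one point, then it is invertible outside a discrete subset of the disc.

\begin{proposition}\label{prop:obs}
Let $r_\ast$ be admissible, $v\in\C^2$, and $\ell(\tau)\equiv(0,r_\ast)+\tau v$. Assume that for every datum in $\mathcal Y$ the germ of $\Theta\circ\ell$ at $0$ extends holomorphically to the unit disc $\mathbb D$. Then the following statements hold for all $\varrho\in\ell(\mathbb D)$.
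\begin{enumerate}
\item[(i)] $(z_j(t)-x)^2\neq0$ for all $j$, $t\in\Omega_j$, and $x\in\R^n\setminus\cl\Omega^o$.
\item[(ii)] If $v_1=0$, then $(p^j-p^k+\varrho_2(t-s))^2\neq0$ for all $j\neq k$, $t\in\Omega_j$, and $s\in\Omega_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given $G\in X$, we take $g=0$ and $f_j=-\nu\cdot G_j$, so that $f_j\,d\sigma=\dv G_j$. Then $\Phi=G-MG$ and $\Theta=M^{-1}G-G$. Hence the Taylor series of $M[\ell(\tau)]^{-1}G$ converges in $\mathbb D$ for each $G$. By the Banach--Steinhaus Theorem, that of $M[\ell(\tau)]^{-1}$ converges in $\mathbb D$ in the operator norm, say to $A(\tau)$. The operator $A(\tau)-M_0^{-1}$ is compact for $\tau$ near $0$. So its Taylor coefficients are compact, and it is compact for all $\tau\in\mathbb D$. Since $A(0)$ is invertible, $A(\tau)$ is invertible outside a discrete subset $\mathcal Z$ of $\mathbb D$. Thus $A^{-1}$ is a holomorphic continuation of $M\circ\ell$ to $\mathbb D\setminus\mathcal Z$. We stress that $\mathcal Z$ does not depend on the data.

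To prove (i), we take $f_k=0$ for all $k$ and $g=S_n(\cdot-x)$. Along $\ell$ and for $\tau$ near $0$, we have
\[
(M\Theta)_j(t)=\Phi_j(t)=\nabla S_n(z_j(t)-x)\,.
\]
Evaluation at $t\in\Omega_j$ is continuous on $X$, so this function of $\tau$ extends holomorphically to $\mathbb D\setminus\mathcal Z$. Its square is $s_n^{-2}Q_x^{1-n}$, where $Q_x(\tau)\equiv(z_j(t)-x)^2$ is a polynomial with $Q_x(0)\neq0$. Hence every zero of $Q_x$ in $\mathbb D$ lies in $\mathcal Z$. Suppose that $\tau_0$ is such a zero. By Hurwitz's Theorem, $Q_{x'}$ has a zero close to $\tau_0$ for each $x'$ close to $x$. Since $\mathcal Z$ is discrete, this zero is $\tau_0$. Then the nonzero polynomial $x'\mapsto Q_{x'}(\tau_0)$ vanishes on an open subset of $\R^n$, which is absurd.

To prove (ii), fix $s\in\Omega_k$ and $h\in\{1,\dots,n\}$. There is $G\in X$, with $G_k$ as its only nonzero component, such that $\int G_k\cdot V=V_h(s)$ for all $V\in\cH(\Omega_k)$. In the Sobolev setting this is the Riesz representation theorem. In the Schauder setting we take for $\nu\cdot G_k$ the derivative with respect to $s_h$ of the Poisson kernel of $\Omega_k$, which is of class $C^{0,\alpha}$ and has zero integral. Since $\varrho_1=0$ along $\ell$, for $\tau$ near $0$ we have
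\[
(MG)_j(t)=-\varrho_2^n\,\nabla^2S_n(p^j-p^k+\varrho_2(t-s))\,e_h\,.
\]
So the matrix $\varrho_2^n\nabla^2S_n(p^j-p^k+\varrho_2(t-s))$ extends holomorphically to $\mathbb D\setminus\mathcal Z$. The trace of its square is $n(n-1)s_n^{-2}\varrho_2^{2n}Q^{-n}$, where $Q\equiv(p^j-p^k+\varrho_2(t-s))^2$. We have $Q\neq0$ at $\tau=0$ and wherever $\varrho_2=0$. Hence the zeros of $Q$ in $\mathbb D$ lie in $\mathcal Z$, and we conclude as before by varying $t$.
\end{proof}

Let $\mathcal C$ be the interior of the set of those $\varrho\in\C^2$ at which the Taylor series of $\Theta$ at $(0,0)$ converges absolutely in $X$ for every datum. Likewise, by the radius of convergence of a series in one variable we mean the infimum of the radii over all data.

\begin{theorem}\label{thm:main}
Let \eqref{dom} hold. Then the following statements hold, both in the Sobolev and in the Schauder setting.
\begin{enumerate}
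\item[(i)] We have $\cD^\flat\cup\cD^\natural\subseteq\mathcal C\subseteq\{|\varrho_2|<r^\sharp\}$. If $N=2$, then the projection of $\mathcal C$ on the second variable is the disc $\{|\varrho_2|<r^\sharp\}$, and the radius of convergence of $\Theta[0,\cdot]$ at $0$ is exactly
\[
r^\sharp=\frac{|p^1-p^2|}{\max\{|t-s|:t\in K_1,\ s\in K_2\}}\,.
\]
\item[(ii)] For each admissible $r_\ast$, the radius of convergence of $\Theta[\cdot,r_\ast]$ at $0$ is exactly $d/\rho(r_\ast)$.
\item[(iii)] If $n=2$, or if all the $\Omega_j$ are balls centered at $0$, then $\mathcal C=\cD$. If $\Omega^o$ is a ball centered at $0$, then $\mathcal C\subseteq\cD$.
\end{enumerate}
The set $\mathcal C$, and each of these radii, is attained by a residual set of data in $\mathcal Y$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:inv}, $\Theta$ is holomorphic on $\mathcal G$ and on the discs in (ii). This gives all the inclusions in $\mathcal C$ and all the lower bounds for the radii. Note that $\cD^\flat=\cD$ if the $\Omega_j$ are balls centered at $0$.

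We turn to the upper bounds. If $a,b\in\R^n\setminus\{0\}$, then the roots of $\tau\mapsto(a+\tau b)^2$ are conjugate or equal, and have modulus $|a|/|b|$. We apply Proposition \ref{prop:obs} (ii) along the axis $\varrho_1=0$, with $a=p^j-p^k$ and $b=t-s$. It shows that the radius of convergence of $\Theta[0,\cdot]$ is at most $r^\sharp$. Since $\mathcal C$ is a union of open polydiscs centered at $(0,0)$, statement (i) follows. Similarly, we apply Proposition \ref{prop:obs} (i) along $\varrho_2=r_\ast$, with $a=-x$ and $b=p^j+r_\ast t$. Since $\Omega^o$ is Lipschitz, the infimum of $|x|$ on $\R^n\setminus\cl\Omega^o$ is $d$, and statement (ii) follows.

It remains to show that $\mathcal C\subseteq\cD$ in the three cases of (iii). Suppose the contrary. By (i), and because $\mathcal C$ is open, there are $j$ and $(r_1,r_2)\in\mathcal C\cap\,]0,+\infty[^2$ with $r_1(|p^j|+r_2R_j)>d$. We can choose $t\in\Omega_j$ and $x\notin\cl\Omega^o$ such that
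\[
|x|<r_1(|p^j|+r_2|t|)
\]
and such that $x$, $p^j$, $t$ lie in a two-dimensional subspace. Indeed, the last condition is void if $n=2$. If $\Omega^o$ is a ball, we first choose $t$ and then the direction of $x$. If $\Omega_j$ is a ball, we first choose $x$ and then the direction of $t$.

Let $\zeta^\pm$ be as in the proof of Lemma \ref{lem:plane}, with respect to an orthonormal basis of that subspace. Choose $\varrho_2$ with $|\varrho_2|=r_2$ and $|\zeta^+(p^j)+\varrho_2\zeta^+(t)|=|p^j|+r_2|t|$. Then set $\varrho_1\equiv\zeta^+(x)/(\zeta^+(p^j)+\varrho_2\zeta^+(t))$. We have $|\varrho_1|<r_1$, and so $\varrho\in\mathcal C$. Moreover,
\[
(z_j(t)-x)^2=\zeta^+(z_j(t)-x)\,\zeta^-(z_j(t)-x)=0\,.
\]
This contradicts Proposition \ref{prop:obs} (i) with $r_\ast=0$ and $v=(1+\delta)\varrho$, where $\delta>0$ is so small that $v\in\mathcal C$.

Finally, the Taylor coefficients of $\Theta$ are continuous linear functions of the datum. By the Banach--Steinhaus Theorem, at each point with positive rational coordinates the terms of the series are either bounded for all data or unbounded for a residual set of data. For a datum in the intersection of these countably many residual sets, Abel's Lemma shows that the domain of convergence is $\mathcal C$. The same argument applies to the series in one variable.
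\end{proof}

\section{A representation theorem for the solution of problem \eqref{bvp}}\label{fure}

We now pass from $\Theta$ to $u[\varrho]$. For $\varrho\in\mathcal R$ we set $\mu_k\equiv f_k+\dv\Theta_k[\varrho]$ and
\[
\begin{split}
T[\varrho](x)&\equiv\tilde u(x)-\epsilon^{n-1}\sum_k\langle\mu_k,\Gamma(x,z_k(\cdot))\rangle\,,\\
U_M[\varrho](x)&\equiv T[\varrho](x)+\epsilon^{n-1}\sum_k\langle\mu_k,S_n(x-z_k(\cdot))\rangle\,,\\
U_m[\varrho](t)&\equiv T[\varrho](\varrho_1t)+\varrho_1\varrho_2^{n-1}\sum_k\langle\mu_k,S_n(t-p^k-\varrho_2\,\cdot)\rangle\,,\\
U_j[\varrho](t)&\equiv T[\varrho](z_j(t))+\epsilon\,(S_n\ast\mu_j)(t)+\varrho_1\varrho_2^{n-1}\sum_{k\neq j}\langle\mu_k,S_n(p^j-p^k+\varrho_2(t-\cdot))\rangle\,.
\end{split}
\]
We also set $q_k\equiv\langle f_k,1\rangle/(2\pi)$ if $n=2$ and $q_k\equiv0$ if $n\geq3$. In the following theorem, `near $(0,r_\ast)$' refers to an admissible $r_\ast$, and the formulas for $u[\varrho]$ refer to the pairs of positive numbers in the sets described.

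\begin{theorem}\label{thm:rep}
Let \eqref{dom} hold. Then the following statements hold.
\begin{enumerate}
\item[(i)] Let $\Omega_M\subseteq\Omega^o$ be open, with $d_M\equiv\operatorname{dist}(0,\Omega_M)>0$. Then $U_M$ is holomorphic with values in $W(\Omega_M)$ near each point $(\varrho_1,r_\ast)$ with $r_\ast$ admissible and $|\varrho_1|\rho(r_\ast)<\min\{d,d_M\}$. Its Taylor series at $(0,0)$ converges to it at all $\varrho\in\mathcal G$ such that $|\varrho_1|(|p^k|+|\varrho_2|R_k)<d_M$ for all $k$. Moreover,
\[
u[\varrho](x)=U_M[\varrho](x)\,,\qquad U_M[0,r_\ast]=\tilde u\,.
\]
\item[(ii)] Let $\Omega_m$ be bounded and open. Then $U_m$ is holomorphic with values in $W(\Omega_m)$ near $(0,r_\ast)$, provided that $\cl\Omega_m$ meets none of the sets $p^k+r_\ast K_k$. Its Taylor series at $(0,0)$ converges to it at all $\varrho\in\mathcal G$ such that $|\varrho_1||t|<d$ and $|\varrho_2|R_k<|t-p^k|$ for all $k$ and $t\in\cl\Omega_m$. Moreover,
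\[
u[\varrho](\varrho_1t)=U_m[\varrho](t)+\epsilon\log\varrho_1\sum_kq_k\,,\qquad U_m[0,r_\ast]=\tilde u(0)\,.
\]
\item[(iii)] Let $\Omega_{m^\ast}\subseteq\R^n\setminus K_j$ be bounded and open. Then $U_j$ is holomorphic with values in $W(\Omega_{m^\ast})$ near $(0,r_\ast)$, provided that $p^j+r_\ast\cl\Omega_{m^\ast}$ meets none of the sets $p^k+r_\ast K_k$ with $k\neq j$. Its Taylor series at $(0,0)$ converges to it at all $\varrho\in\mathcal G$ such that $|\varrho_1|(|p^j|+|\varrho_2||t|)<d$ and $|\varrho_2||t-s|<|p^j-p^k|$ for all $k\neq j$, $t\in\cl\Omega_{m^\ast}$, and $s\in K_k$. Moreover,
\[
u[\varrho](z_j(t))=U_j[\varrho](t)+\epsilon\Bigl(q_j\log\epsilon+\log\varrho_1\sum_{k\neq j}q_k\Bigr)\,,\qquad U_j[0,r_\ast]=\tilde u(0)\,.
\]
\item[(iv)] The traces $U_{j|\partial\Omega_j}$ are holomorphic on the whole of $\mathcal R$, with values in $H^{1/2}(\partial\Omega_j)$ or in $C^{1,\alpha}(\partial\Omega_j)$ according to the setting, and the formulas in (iii) hold for them. Their common domain of convergence contains $\mathcal G$ and is contained in $\mathcal C$.
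\end{enumerate}
\end{theorem}
\begin{proof}
The distributions $\mu_k$ depend holomorphically on $\varrho\in\mathcal R$. In the Schauder setting they are the $C^{0,\alpha}$ densities $f_k-\nu\cdot\Theta_k$. The map $y\mapsto\Gamma(\cdot,y)$ is harmonic from $\B(d)$ to $W(\Omega^o)$, because it solves the Dirichlet problem with datum $S_n(\cdot-y)$. By Lemma \ref{lem:lie}, $T$ is holomorphic from $\mathcal R$ to $W(\Omega^o)$, and $T[\varrho](x)$ extends holomorphically to $\mathcal R\times\Lie(d)$. The term $S_n\ast\mu_j$ is holomorphic in $\varrho$ with values in $W(\Omega_{m^\ast})$ and in $W(\Omega_j)$.

Under each of the conditions in (i)--(iii), Lemma \ref{lem:lie} shows that the remaining arguments $z$ of $S_n$ satisfy $z^2\notin\,]-\infty,0]$, and that the arguments of $T[\varrho]$ in $U_m$ and $U_j$ lie in $\Lie(d)$. Together with Proposition \ref{prop:inv}, this proves holomorphy. The subsets of $\mathcal G$ in the statement are unions of open polydiscs centered at $(0,0)$, and so the Taylor series converge there. The formulas for $u[\varrho]$ follow from \eqref{repr}, from $\langle\mu_k,1\rangle=\langle f_k,1\rangle$, and from the identity
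\[
S_n(ry)=r^{2-n}S_n(y)+\delta_{2,n}\frac{\log r}{2\pi}\qquad\forall r>0\,.
\]
The values at $(0,r_\ast)$ are read from the definitions.

For $t\in K_j$, the conditions on the arguments are those which define $\mathcal K$. So $U_j$ is holomorphic from $\mathcal R$ to $W(\Omega_j)$, and the formulas in (iii) hold on $\partial\Omega_j$. The function $U_j[\varrho]$ is harmonic in $\Omega_j$, and the equation $M\Theta=\Phi$ says that $\nabla U_j[\varrho]=\varrho_1\varrho_2\Theta_j[\varrho]$ there. Multiplication by $\varrho_1\varrho_2$ does not change the domain of convergence of a power series, and (iv) follows.
\end{proof}

For $N=2$ and in the Schauder setting, the statements near $(0,r_\ast)$ give back \cite[Thm.~6.1]{DaMu16}. In that paper the distance is a function $\eta(\epsilon)$ of the size, and $\epsilon/\eta(\epsilon)$ is assumed to have a limit. Below $r^\sharp$ no such assumption is needed.

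\begin{corollary}
Let $N=2$ or $n=2$. Let $\eta$ be a positive function such that $\eta(\epsilon)\to0$ and $\limsup\epsilon/\eta(\epsilon)<r^\sharp$ as $\epsilon\to0^+$. Let $\Omega_M$ be as in Theorem \ref{thm:rep} (i). Then there are coefficients $c_{h,l}\in W(\Omega_M)$, independent of $\eta$, such that
\[
u[\eta(\epsilon),\epsilon/\eta(\epsilon)]_{|\Omega_M}=\sum_{h,l\geq0}c_{h,l}\,\eta(\epsilon)^h\Bigl(\frac\epsilon{\eta(\epsilon)}\Bigr)^l
\]
for all small $\epsilon>0$, with absolute convergence in $W(\Omega_M)$.
\end{corollary}
\begin{proof}
For each $r<r^\sharp$, the open set of convergence in Theorem \ref{thm:rep} (i) contains the compact set $\{0\}\times[0,r]$.
\end{proof}

\begin{remark}
If $\Omega^o$ and all the $\Omega_j$ are balls centered at $0$, then $\cD$ contains every pair of positive numbers for which the holes are disjoint and lie in $\Omega^o$. So the series converges up to contact. For other shapes it may diverge long before contact. For example, let $\Omega_1=\Omega_2$ be an ellipse centered at $0$, with semiaxes $1$ and $\delta<1$ and with its minor axis parallel to $p^1-p^2$. The holes first touch at $\varrho_2=|p^1-p^2|/(2\delta)$, whereas $r^\sharp=|p^1-p^2|/2$.
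\end{remark}

\begin{remark}\label{rem:open}
We have not decided whether $\cD\subseteq\mathcal C$ for all shapes when $n\geq3$. By Theorem \ref{thm:main} (i), the question concerns only those points of $\cD\setminus\cD^\natural$ for which $|\varrho_2|\geq r^\flat$. If $\Omega^o$ is a ball centered at $0$, then \eqref{factor} and Theorem \ref{thm:main} (iii) determine $\mathcal C$ up to a factor $(2N-1)^{1/n}$ in $\varrho_2$. If $n\geq3$ and $N\geq3$, we know only that the radius of convergence of $\Theta[0,\cdot]$ lies between $\max\{r^\flat,(N-1)^{-1/n}r^\sharp\}$ and $r^\sharp$. Finally, our upper bounds concern the solution at the holes. We do not exclude that the series of $U_M$ converges on a larger set for special shapes.
\end{remark}

\end{document}
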